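\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\emb}{\operatorname{emb}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theom}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Generators of toric FGA algebras]
{Generators of asymptotically saturated toric algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

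\begin{abstract}
We give a short proof of Ambro's theorem that asymptotically
saturated toric algebras are finitely generated and have only
finitely many normalized models. Both assertions follow from
Dirichlet's box principle. The argument is effective, and it
does not need the weak log Fano hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

\footnotetext[1]{2020 Mathematics Subject Classification.
Primary: 14E30. Secondary: 14M25, 11J13.}

In his work on flips, Shokurov introduced a Diophantine condition
on graded algebras of rational functions, called {\em asymptotic
saturation}. He conjectured that it forces finite generation on
weak log Fano fibrations, and proved this for curves and surfaces
(\cite{Sho03}). Ambro settled the toric case in every dimension,
together with a finiteness statement for the associated models
(\cite{Amb07}, Theorem 1). We give an elementary proof of Ambro's
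theorem, in the following form.

\begin{theom}\label{main}
Let $(X,B)$ be a Kawamata log terminal pair, with $X$ toric and $B$
an invariant $\Q$-divisor. Let $\pi\colon X\to S$ be a toric
morphism which is proper, surjective and has connected fibers.
Consider, for all invariant $\R$-divisors $D$ on $X$, the invariant
graded $\cO_S$-subalgebras
$\cL\subseteq\bigoplus_{i\ge 0}\pi_*\cO_X(iD)$
which are asymptotically saturated with respect to $(X/S,B)$.
\begin{itemize}
\item[(1)] Each of these algebras is finitely generated.
\item[(2)] Up to isomorphism, their normalizations $\bar{\cL}$
define only finitely many rational maps
$X\dashrightarrow\Proj(\bar{\cL})$.
\end{itemize}
\end{theom}

The statement in \cite{Amb07} assumes in addition that $-(K+B)$ is
$\pi$-nef. We will not use this.

To explain the idea, suppose that $S$ is a point and that saturation
holds in all degrees. Let $\square_i$ be the Newton polytope of
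$\cL_i$. Saturation provides a radius, depending only on $(X,B)$,
such that every lattice point within this radius of
$\frac{j}{i}\square_i$ belongs to $\square_j$. Take a lattice point
$m\in\square_k$, with $k$ large. By Dirichlet's theorem, there is a
bounded integer $q\ge 1$ such that $\frac{q}{k}m$ is within this
radius of a lattice point $m_1$. Then $m-m_1$ is exactly as close to
$\frac{k-q}{k}m$. So saturation applies to both points, and
$$
\chi^m=\chi^{m_1}\cdot\chi^{m-m_1}\in
\bar{\cL}_q\cdot\bar{\cL}_{k-q}.
$$
This bounds the degrees of the generators of $\bar{\cL}$, and (1)
follows. The same splitting shows that the affine charts of
$\Proj(\bar{\cL})$ are generated by monomials from a fixed finite
list, and (2) follows.

The only earlier proof known to us is that of \cite{Amb07}. It passes
to the limit of the convex sets $\frac1i\square_i$, and shows that the
support function of the limit is rational and piecewise linear. This
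is done by induction on dimension, using directed Diophantine
approximation (cf.~\cite{BS03}), the width bound of Kannan and
Lov\'asz (\cite{KL88}), and a characterization of asymptotically
saturated polyhedra. Here the splitting above replaces all of these
steps. What we keep from \cite{Amb07} is the translation of saturation
into a condition on lattice points, and we reprove the part we need.
The idea of combining saturation with Diophantine approximation is
Shokurov's, and our degree bound extends his bound for denominators
on curves (\cite{Sho03}, see also \cite{Cor07}). A related device,
writing a point as a convex combination of good rational
approximations, is used by Cascini and Lazi\'c to show that certain
convex sets are rational polytopes (\cite{CL12}, Section 3).

Section 1 fixes the notation and proves the splitting lemma.
In Section 2 we recall asymptotic saturation and derive the one
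consequence of it that we use. In Section 3 we bound the generators
of a truncation of $\bar{\cL}$ (Theorem~\ref{degrees}) and of its
affine charts (Theorem~\ref{charts}). Theorem~\ref{main} is deduced
in Section 4.

\section{Preliminary}

We work over $\C$, and use only the standard dictionary of toric
geometry, for which see Oda~\cite{Oda88}. Throughout the paper,
$(X,B)$ and $\pi$ are as in Theorem~\ref{main}.

\subsection{Log discrepancies}

Write $X=T_N\emb(\Delta)$, where $N$ is a lattice of rank $d$ with
dual $M$. Let $\Delta(1)$ be the set of primitive generators of the
rays of $\Delta$, and write $B=\sum_{e\in\Delta(1)}b_eV(e)$. As
$(X,B)$ is Kawamata log terminal, there is a function
$\psi\colon|\Delta|\to\R$, linear on each cone of $\Delta$, with
$\psi(e)=1-b_e>0$ for $e\in\Delta(1)$. It is positive away from
the origin.

Fix a basis of $M$, and let $\Vert\cdot\Vert$ be the corresponding
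maximum norm on $M_\R$. Fix a positive integer $r$ such that
\begin{equation}\label{radius}
|\langle u,e\rangle|\le r\,\Vert u\Vert\,\psi(e)
\quad\mbox{for all } u\in M_\R,\ e\in|\Delta|.
\end{equation}
Every large $r$ works for the finitely many $e\in\Delta(1)$. The
inequality then extends to $|\Delta|$, because the left hand side is
sublinear in $e$ and the right hand side is linear on each cone.
The same $r$ works over every invariant open subset of $S$.

\subsection{Invariant algebras over an affine base}\label{algebras}

Assume that $S$ is affine, and identify quasi-coherent sheaves on $S$
with their modules of sections. The support $\sigma=|\Delta|$ is the
preimage of the cone defining $S$, so it is a convex rational
polyhedral cone. We have $\cO_S=\pi_*\cO_X=\C[M\cap\sigma^\vee]$.

Let $\cL\subseteq\bigoplus_{i\ge0}\pi_*\cO_X(iD)$ be an invariant
graded $\cO_S$-subalgebra, with $D$ invariant. If $\cL=\cL_0$, then
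$\cL$ is finitely generated and its $\Proj$ is empty. We exclude
this case from now on. Each $\cL_i$ is an invariant subspace of
$\C[M]$, so it has a basis $\{\chi^m;\ m\in A_i\}$ for some
$A_i\subseteq M$. Set $\square_i=\conv(A_i)\subseteq M_\R$.
From $A_i+A_j\subseteq A_{i+j}$ we get
$\square_i+\square_j\subseteq\square_{i+j}$. Thus
$$
\Gamma=\{(m,i);\ m\in A_i\}\quad\mbox{and}\quad
\bar{\Gamma}=\{(m,i);\ m\in M\cap\square_i\}
$$
are submonoids of $M\oplus\Z_{\ge0}$. We write $\chi^mt^i$ for the
monomial with exponent $(m,i)$, so that $\cL=\C[\Gamma]$. The
{\em normalization} of $\cL$ is
$$
\bar{\cL}=\C[\bar{\Gamma}].
$$
This is the algebra $\bar{\cL}$ displayed in \cite{Amb07}, proof of
Theorem 4.1 (see also Remark~\ref{closure} below).

Its geometric meaning is the following. Suppose $\cL_i\ne0$. Since
$\pi$ is proper, $\cL_i$ is a finite $\cO_S$-module. Hence
$A_i=F_i+(M\cap\sigma^\vee)$ for a finite set $F_i$, and
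$$
\square_i=\conv(F_i)+\sigma^\vee=
\{x\in M_\R;\ \langle x,e\rangle\ge h_i(e)\mbox{ for all }e\in\sigma\},
$$
where $h_i(e)=\min_{m\in F_i}\langle m,e\rangle$. Let
$\mu_i\colon X_i=T_N\emb(\Delta_i)\to X$ be a toric resolution such
that $h_i$ is linear on each cone of $\Delta_i$, and set
$$
H_i=-\sum_{e\in\Delta_i(1)}h_i(e)V(e).
$$
Then $\cO_{X_i}(H_i)$ is the sheaf generated by $\cL_i$, and
$\bar{\cL}_i=H^0(X_i,H_i)$. In particular, $\bar{\cL}_i$ is a finite
$\cO_S$-module. This description commutes with restriction to
invariant affine open subsets of $S$, so it defines $\bar{\cL}$ over
an arbitrary base.

\subsection{Splitting lattice points}

The next lemma is Dirichlet's approximation theorem, written in a
symmetric form.

\begin{lem}\label{split}
Let $m\in M$ and let $k>r^d$ be an integer. Then we can write
$m=m_1+m_2$ and $k=k_1+k_2$, with $m_1,m_2\in M$ and $k_1,k_2$
positive integers, so that
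$$
\Bigl\Vert m_\nu-\frac{k_\nu}{k}m\Bigr\Vert<\frac1r
\quad\mbox{for }\nu=1,2.
$$
\end{lem}

\begin{proof}
Divide $M_\R/M$ into $r^d$ half-open cubes of side $1/r$. Two of the
points $\frac{q}{k}m$, for $q=0,1,\ldots,r^d$, fall into the same
cube. Subtracting them, we find $1\le k_1\le r^d$ and $m_1\in M$ with
$\Vert m_1-\frac{k_1}{k}m\Vert<1/r$. Set $k_2=k-k_1>0$ and
$m_2=m-m_1$. Then $m_2-\frac{k_2}{k}m=-(m_1-\frac{k_1}{k}m)$.
\end{proof}

\section{Asymptotic saturation}

In this section and the next, $S$ is affine and $\cL$ is as in
Section~\ref{algebras}.

\begin{defn}[\cite{Sho03}; \cite{Amb07}, Section 4]\label{sat}
The algebra $\cL$ is {\em asymptotically saturated} with respect to
$(X/S,B)$ if there is a positive integer $I$, with $\cL_I\ne0$,
such that
$$
H^0\Bigl(X_i,\bigl\lceil K_{X_i}-\mu_i^*(K+B)+\tfrac{j}{i}H_i
\bigr\rceil\Bigr)\subseteq H^0(X_j,H_j)
$$
inside $\C(X)$, for all positive multiples $i,j$ of $I$. We call $I$
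a {\em saturation index} of $\cL$.
\end{defn}

The requirement $\cL_I\ne 0$ is harmless, since $I$ may be replaced by
a multiple. Over an arbitrary base one asks for the same inclusions
between direct images on $S$, and these restrict to the inclusions
above over each invariant affine open subset.

The following lemma is one direction of Step 1 in the proof of
\cite{Amb07}, Theorem 4.1, with the neighborhood defined by $\psi$
shrunk to a cube.

\begin{lem}\label{round}
Let $i,j$ be positive multiples of a saturation index of $\cL$. If
$m\in M$ and $\Vert m-x\Vert<1/r$ for some
$x\in\frac{j}{i}\square_i$, then $m\in\square_j$.
\end{lem}

\begin{proof}
For $e\in\Delta_i(1)$, the coefficient of $V(e)$ in the invariant
divisor
$$
E=\operatorname{div}(\chi^m)+K_{X_i}-\mu_i^*(K+B)+\tfrac{j}{i}H_i
$$
equals
$$
\langle m,e\rangle+\psi(e)-1-\tfrac{j}{i}h_i(e)
\ \ge\ \langle m-x,e\rangle+\psi(e)-1\ >\ -1,
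$$
where the last inequality is \eqref{radius}. Hence
$\lceil E\rceil\ge0$. By saturation $\chi^m\in H^0(X_j,H_j)$, which
means that $m\in\square_j$.
\end{proof}

\section{Bounds for generators}

Assume that $\cL$ is asymptotically saturated, with saturation
index $I$.

\begin{thm}\label{degrees}
The $\cO_S$-algebra $\bigoplus_{k\ge0}\bar{\cL}_{kI}$ is generated by
the modules $\bar{\cL}_{kI}$ with $1\le k\le r^d$. In particular, it
is finitely generated.
\end{thm}

\begin{proof}
Let $k>r^d$ and $m\in M\cap\square_{kI}$. Write $m=m_1+m_2$ and
$k=k_1+k_2$ as in Lemma~\ref{split}. Lemma~\ref{round}, applied with
$i=kI$, $j=k_\nu I$ and $x=\frac{k_\nu}{k}m$, gives
$m_\nu\in\square_{k_\nu I}$ for $\nu=1,2$. Thus
$\chi^m\in\bar{\cL}_{k_1I}\cdot\bar{\cL}_{k_2I}$ with $k_1,k_2<k$,
and we conclude by induction on $k$.
\end{proof}

The irrelevant ideal of $\bar{\cL}$ is generated by monomials, and a
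monomial defines the same open set as its $I$-th power. Hence
$\Proj(\bar{\cL})$ is covered by the affine open sets
$D_+(\chi^vt^n)$, where $n$ is a positive multiple of $I$ and
$v\in M\cap\square_n$. We call them {\em monomial charts}. By the
definition of $\Proj$, we have $D_+(\chi^vt^n)=\Spec\C[\Lambda]$ for
the monoid
$$
\Lambda=\{m\in M;\ lv+m\in\square_{ln}
\mbox{ for some integer }l\ge1\}.
$$

\begin{thm}\label{charts}
The monoid $\Lambda$ of every monomial chart is generated by its
elements of norm at most $r^{d-1}$.
\end{thm}

\begin{proof}
Let $m\in\Lambda$ with $\Vert m\Vert>r^{d-1}$. Apply
Lemma~\ref{split} to $m$ and the integer $k=r\Vert m\Vert>r^d$.
Both summands in $m=m_1+m_2$ are shorter than $m$, since
$$
\Vert m_\nu\Vert<\frac{k_\nu}{k}\Vert m\Vert+\frac1r
=\frac{k_\nu+1}{r}\le\frac{k}{r}=\Vert m\Vert.
$$
Choose $l\ge1$ with $lv+m\in\square_{ln}$. The convex set
$\square_{ln}$ also contains $lv$, so it contains
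$x=lv+\frac{k_\nu}{k}m$. Lemma~\ref{round}, applied with $i=j=ln$,
gives $lv+m_\nu\in\square_{ln}$. Thus $m_1,m_2\in\Lambda$, and we
conclude by induction on the integer $\Vert m\Vert$.
\end{proof}

\begin{exmp}
The exponent $d$ in Theorem~\ref{degrees} cannot be lowered. Let $S$
be a point, $X=(\bP^1)^d$ and $B=(1-\frac1r)\sum_eV(e)$. Then
\eqref{radius} holds for the standard basis. Choose pairwise coprime
positive integers $p_1,\ldots,p_d\le r$, and define $\cL=\bar{\cL}$ by
$A_i=\Z^d\cap\prod_s[0,i/p_s]$. We may take $X_i=X$. An integer $a$
with
$$
-\frac1r<a<\frac{j}{i}\Bigl\lfloor\frac{i}{p_s}\Bigr\rfloor+\frac1r
$$
satisfies $0\le p_sa<j+1$, hence lies in $[0,j/p_s]$. So $I=1$ is a
saturation index. The vertex $(1/p_1,\ldots,1/p_d)$ forces a generator
in degree $p_1\cdots p_d$. For large $r$ we may take the $p_s$ to be
distinct primes in $[r/2,r]$, and then this degree is at least
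$(r/2)^d$.
\end{exmp}

\section{Toric FGA algebras}

\begin{proof}[Proof of Theorem~\ref{main}]
(1) We may assume that $S$ is affine. Let $I$ be a saturation index.
By Theorem~\ref{degrees}, the monoid
$\Gamma'=\{(m,i)\in\bar{\Gamma};\ I\mid i\}$ has a finitely generated
$\C$-algebra, so it is a finitely generated monoid.

We pass from $\Gamma'$ to $\Gamma$ by the usual proof of Gordan's
lemma. Let $C\subseteq M_\R\oplus\R$ be the cone of finite nonnegative
linear combinations of elements of $\Gamma$. We have
$$
I\cdot\Gamma\subseteq\Gamma'\subseteq\bar{\Gamma}\subseteq C.
$$
So $C$ is spanned by the finitely many generators of $\Gamma'$, and
therefore by finitely many elements $\gamma_1,\ldots,\gamma_p$ of
$\Gamma$. Let $R\subseteq\cL$ be the $\C$-algebra generated by the
corresponding monomials. Every lattice point of $C$ is the sum of an
element of $\sum_s\Z_{\ge0}\gamma_s$ and one of the finitely many
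lattice points of $\sum_s[0,1]\gamma_s$. Hence
$$
\tilde{\cL}=\C[C\cap(M\oplus\Z)]
$$
is a finite module over the Noetherian ring $R$. So are its submodules
$\cL$ and $\bar{\cL}$, which are therefore finitely generated algebras.

(2) Now $S$ is arbitrary. Cover it by invariant affine open subsets,
and cover $Y=\Proj(\bar{\cL})$ by the monomial charts over these
subsets. In each chart, the rational map $X\dashrightarrow Y$ is given
by the inclusion $\C[\Lambda]\subseteq\C[M]$. In particular it is
dominant, and identifies $\C(Y)$ with a subfield of $\C(X)$.

Let $\cA(\cL)$ be the set of all these subrings
$\C[\Lambda]\subseteq\C(X)$. By Theorem~\ref{charts}, each of them is
generated by a subset of
$$
\{\chi^m;\ m\in M,\ \Vert m\Vert\le r^{d-1}\}.
$$
This finite set does not depend on $\cL$, $D$ or $I$. Hence there are
only finitely many possibilities for $\cA(\cL)$.

It remains to see that $\cA(\cL)$ determines $X\dashrightarrow Y$.
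Since $Y$ is integral and separated, the intersection of two charts
$\Spec R_1$ and $\Spec R_2$ is the spectrum of the subring of $\C(X)$
generated by $R_1$ and $R_2$. So $\cA(\cL)$ determines the charts,
their gluing and the map from $X$. Thus, if $\cA(\cL)=\cA(\cL')$,
there is an isomorphism $\Proj(\bar{\cL})\simeq\Proj(\bar{\cL}')$
commuting with the rational maps from $X$. It is an isomorphism over
$S$, because these maps are dominant and defined over $S$.
\end{proof}

\begin{rem}\label{closure}
Assertion (2) is unchanged if $\bar{\cL}$ is replaced by the integral
closure of $\cL$ in $\C(X)(t)$. Over an affine base this closure is
$\tilde{\cL}$, and it agrees with $\bar{\cL}$ in all positive degrees
$j$ divisible by $I$. Indeed, if $(m,j)$ is a lattice point of $C$,
then $(lm,lj)\in\Gamma$ for some $l\ge1$. So
$m\in\frac1l\square_{lj}$, and Lemma~\ref{round} gives
$m\in\square_j$.

The closure has to be taken in $\C(X)(t)$, which may be larger than
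the fraction field of $\cL$. For instance, the polynomial rings
$\C[t,\chi^nt]$ on $(\bP^1,0)$ satisfy Definition~\ref{sat} and define
maps of every degree $n\ge1$, while their normalizations all define
the identity map.
\end{rem}

\begin{thebibliography}{Amb07}

\bibitem[Amb07]{Amb07}
F.~Ambro, {\em Asymptotically saturated toric algebras},
Tohoku Math. J. (2) {\bf 59} (2007), no.~1, 39--55.
Statements are numbered here as in arXiv:math/0507350.

\bibitem[BS03]{BS03}
A.~A.~Borisov and V.~V.~Shokurov, {\em Directed rational
approximations with some applications in algebraic geometry}
(Russian), Tr. Mat. Inst. Steklova {\bf 240} (2003), 73--81.

\bibitem[CL12]{CL12}
P.~Cascini and V.~Lazi\'c, {\em The Minimal Model Program revisited},
arXiv:1202.0738.

\bibitem[Cor07]{Cor07}
A.~Corti, {\em 3-fold flips after Shokurov}, in: Flips for 3-folds and
4-folds, Oxford Lecture Ser. Math. Appl. {\bf 35}, Oxford Univ. Press,
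2007, 18--48.

\bibitem[KL88]{KL88}
R.~Kannan and L.~Lov\'asz, {\em Covering minima and lattice-point-free
convex bodies}, Ann. of Math. (2) {\bf 128} (1988), 577--602.

\bibitem[Oda88]{Oda88}
T.~Oda, {\em Convex bodies and algebraic geometry},
Ergeb. Math. Grenzgeb. (3) {\bf 15}, Springer-Verlag, 1988.

\bibitem[Sho03]{Sho03}
V.~V.~Shokurov, {\em Prelimiting flips},
Proc. Steklov Inst. Math. {\bf 240} (2003), 75--213.

\end{thebibliography}

\end{document}
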